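\documentclass[11pt,reqno]{amsart}

\usepackage[margin = 1.0in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathrm F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\title[Coefficient elimination and distance to the cube]
{Coefficient elimination, resolvent energies, and distance to the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A23; Secondary 46B20, 60B20}
\keywords{Banach-Mazur distance, Gaussian polytopes, sparsification, resolvents}

\begin{document}

\begin{abstract}
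We give a short and elementary proof that the polar of the symmetric
convex hull of $2n$ independent Gaussian vectors in $\R^n$ has
Banach-Mazur distance at least $cn^{2/3}/(\log n)^{1/3}$ from the cube,
except with probability $4e^{-n}$. This contains a recent theorem of
Friedland, in which the logarithm has exponent $5/6$.

The proof removes the coefficients of an inscribed basis step by step
while following the trace of a resolvent. A step either projects out one
generator or solves three linear equations in four unknowns. A
chi-square tail bound and a union bound control the cost of every step,
and the same estimate excludes the sparse matrix left at the end.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cross-polytope inscribed in a random polytope is chosen after the
sample has been seen. A union bound can cover this choice if the vertices
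are sparse combinations of the generators $g_j$. Making them sparse,
however, disturbs the inverse covariance $M$ of the vertices. The
disturbance is governed by the energies $g_j^TMg_j$, and these again
depend on a choice made after the sample.

We resolve this circularity by descending on the number $d$ of nonzero
coefficients. A union bound is available for every $d$, even for dense
matrices. It gives an energy estimate that deteriorates only linearly
in $d$. On the other hand, the cheapest of $d$ coefficients can be removed
at a cost proportional to the energy divided by $d^2$. Thus one step
costs a multiple of $1/d$, and the entire descent costs a logarithm.

\paragraph{Geometric consequence.}
Denote by $R_\infty(n)$ the largest Banach-Mazur distance between the cube
and an origin-symmetric convex body in $\R^n$. Theorem~\ref{cube:main}
and the upper bound of Friedland-Naor-Youssef \cite{FNY} give
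\begin{align} \label{intro:cube}
 \frac{cn^{2/3}}{(\log n)^{1/3}}\le R_\infty(n)\le Cn^{2/3}\quad(n\ge2).
\end{align}
The lower bound holds, with exponentially small failure probability, for
the polar of a Gaussian polytope with $2n$ generators. Friedland
\cite[Theorem~7.1]{Fri} proved this statement with $(\log n)^{5/6}$ in
the denominator, and thereby determined the exponent $2/3$. Our purpose
is a simpler proof of his theorem; the smaller logarithmic loss is a
by-product. The functional Helly theorem in \cite{Fri} is independent of
the cube theorem and is not considered here.

\subsection{Three estimates for one quantity}

We attach to a coefficient matrix a potential $\Psi$, the sum of a
resolvent trace and $\lambda$ times the squared $\ell_1$ norms of its
columns. Distance $\rho$ from the cross-polytope produces a matrix with
$\Psi\le C\sqrt\lambda\rho$. Let $S_k$ be the sum of the $k$ largest
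energies. While $\Psi$ is at most of order $k$, the following facts hold.
\begin{enumerate}
\item The number $d$ can be lowered at the price of adding
$CkS_k/(\lambda d^2)$ to $\Psi$ (Proposition~\ref{det:elimination}).
\item Erasing $2k$ suitable columns produces $S_k\ge c\lambda n^2/k$
(Proposition~\ref{det:columns}).
\item For Gaussian generators, $S_k\le C(k^2+d\log n)$ for all
coefficient matrices at once (Theorem~\ref{gauss:energy}).
\end{enumerate}
The first two are deterministic. If $\lambda$ is a large multiple of
$(\log n)^2$, then (1) and (3) bring $d$ down to $k^2/\log n$. At that
point (2) and (3) force $k^3\ge c\lambda n^2$, which is the lower bound
in \eqref{intro:cube}.

\subsection{Relation to earlier arguments}

Several ingredients are Friedland's. The passage from the distance to
the lengths of a dual basis is taken from \cite[Section~2]{Fri58}. The
weighted inverse-trace objective, the role of the energies in bounding
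supports, the fine grid for sparse matrices, and the treatment of a few
generators as a low-rank term come from \cite{Fri}. So does the use of
variations with $Q^2=0$: Lemma~\ref{det:nilpotent} is a finite-step,
regularized form of \cite[Lemma~5.3]{Fri}. Erasing the columns with the
shortest dual vectors, and bounding the generators modulo sparse
approximations of the other columns, appear in
\cite[Propositions~4.2 and~5.1]{Fri58}. These are the closest precursors
of (2) and (3).

The remaining tools are classical. Elimination along a linear dependence
is the device of Carath\'eodory and of Beck-Fiala \cite{BF}. Resolvent
traces serve as sparsification potentials in \cite{BSS}. Gaining
independence by a low-rank change of a resolvent is standard in random
matrix theory \cite{BaiS}.

What is added here is the energy bound at every support size, together
with the descent that exploits it. The proof in \cite[Sections~5-7]{Fri}
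works at one entropy-penalized minimum and must cope with its generators
of large energy. It does so through a third inverse moment, a tensor
approximation, a theorem on low-rank perturbations of Gaussian matrices,
an adaptive threshold, and a small-ball argument between two test frames.
None of these is needed below, nor is any estimate for the small singular
values of a square Gaussian matrix.

\paragraph{Organization and notation.}
Section~\ref{det:section} contains the two deterministic propositions and
Section~\ref{gauss:section} the Gaussian estimate.
Section~\ref{cube:section} deduces the distance bound. Two standard net
estimates are proved in the appendix, so that no result from the
references is used in the proof of Theorem~\ref{cube:main}.
Throughout, $m=2n$, $[m]=\{1,\ldots,m\}$, and $L=\log n$ is the natural
logarithm. We write $|\cdot|$ for the Euclidean norm of a vector,
$\|\cdot\|_\op$ and $\|\cdot\|_\F$ for the operator and Frobenius norms,
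and $\preceq$ for the positive semidefinite order. The letters $c,C$
stand for positive absolute constants.

\section{Resolvent traces and sparse representations} \label{det:section}

In this section $\Gamma=[g_1\cdots g_m]$ is an arbitrary real $n\times m$
matrix, $\lambda\ge1$, and $k$ is an integer with $1\le k\le n/4$.

\subsection{The potential and the energies}

A \emph{pair} $(A,J)$ consists of a matrix $A=(a_{ji})\in\R^{m\times n}$
and a set $J\subseteq[m]$. Let $a_1,\ldots,a_n$ be the columns of $A$, and
let $d(A)$ be the number of its nonzero entries. The set $J$ lists the
generators that have been projected out. With $P_J$ the orthogonal
projection onto $\{g_j:j\in J\}^\perp$, put
\begin{align} \label{det:notation}
 h_j=P_Jg_j,\quad Y=P_J\Gamma A,\quad M=(I+YY^T)^{-1},\quad
 \eta_j=h_j^TMh_j.
\end{align}
We call $\eta_1,\ldots,\eta_m$ the energies of the pair, and define
$$
 \Psi(A,J)=\tr M+\lambda\sum_{i=1}^n\|a_i\|_1^2,\qquad
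 S_k(A,J)=\max_{U\subseteq[m],\ |U|\le k}\ \sum_{j\in U}\eta_j.
$$
Note that $0\prec M\preceq I$ and that $\eta_j=0$ for $j\in J$.
Since $Y$ is square, $\tr M=\tr(I+Y^TY)^{-1}$.

\begin{proposition}[Elimination of a coefficient] \label{det:elimination}
Suppose that $\Psi(A,J)\le k$ and $d=d(A)\ge6n$. There is a pair
$(A',J')$ such that
$$
 d(A')<d,\qquad
 \Psi(A',J')\le\Psi(A,J)+\frac{64\,k\,S_k(A,J)}{\lambda d^2}.
$$
\end{proposition}

\begin{proposition}[Erasure of columns] \label{det:columns}
Suppose that $\Psi(A,J)\le k$. One can replace $2k$ columns of $A$ by zero
so that the resulting matrix $A'$ satisfies
$$
 \Psi(A',J)\le3k,\qquad S_k(A',J)\ge\frac{\lambda n^2}{8k}.
$$
\end{proposition}

\subsection{Two resolvent inequalities}

\begin{lemma}[Low-rank change] \label{det:rank}
If $0\preceq B'\preceq B$ and $\rank(B-B')\le r$, then
$$
 (I+B)^{-1}\preceq(I+B')^{-1},\qquad
 \tr(I+B')^{-1}\le\tr(I+B)^{-1}+r.
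$$
\end{lemma}

\begin{proof}
Inversion reverses the order, so $(I+B')^{-1}-(I+B)^{-1}$ lies between $0$
and $I$. It equals $(I+B')^{-1}(B-B')(I+B)^{-1}$, and hence has rank at
most $r$.
\end{proof}

\begin{lemma}[Nilpotent change of one column] \label{det:nilpotent}
Let $Y\in\R^{n\times n}$, $M=(I+YY^T)^{-1}$ and $v=MYe_i$. If
$\zeta\in\R^n$ is orthogonal to $v$ and to $Mv$, then $Y'=Y+\zeta e_i^T$
satisfies
$$
 \tr(I+Y'Y'^T)^{-1}\le\tr M+|v|^2\,\zeta^TM\zeta.
$$
\end{lemma}

\begin{proof}
Put $y=Ye_i$ and $Q=\zeta v^T$. Since $yy^T\preceq M^{-1}$, we have
$y^TMy\le1$. Therefore
$$
 (I+Q)M^{-1}(I+Q)^T=M^{-1}+\zeta y^T+y\zeta^T+(y^TMy)\zeta\zeta^T
 \preceq I+Y'Y'^T.
$$
The condition $\zeta\perp v$ gives $Q^2=0$, so $(I+Q)^{-1}=I-Q$ and
$$
 (I+Y'Y'^T)^{-1}\preceq(I-Q)^TM(I-Q).
$$
The right side has trace $\tr M-2\zeta^TMv+|v|^2\zeta^TM\zeta$, and the
middle term is zero.
\end{proof}

\subsection{Elimination}

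A row of $A$ carrying much of the penalty pays for its own removal.
If there is no such row, the coefficients are spread over many generators,
and only an average of $k$ energies matters.

\begin{proof}[Proof of Proposition~\ref{det:elimination}]
Write $S=S_k(A,J)$, and define the mass of row $j$ by
$$
 \mu_j=\lambda\sum_{i=1}^n\|a_i\|_1|a_{ji}|,\qquad\text{so that}\quad
 \sum_{j=1}^m\mu_j=\lambda\sum_{i=1}^n\|a_i\|_1^2\le k.
$$

\emph{Case 1: some $\mu_j\ge1$.}
Replace row $j$ by zero to obtain $A'$, and put $J'=J\cup\{j\}$. Then
$d(A')<d$. The penalty decreases by
$$
 \lambda\sum_i\Big(\|a_i\|_1^2-\big(\|a_i\|_1-|a_{ji}|\big)^2\Big)
 \ge\mu_j\ge1.
$$
As $P_{J'}g_j=0$, the new matrix in \eqref{det:notation} is $Y'=P_{J'}Y$.
Thus $Y^TY-Y'^TY'=Y^T(P_J-P_{J'})Y$ is positive semidefinite of rank at
most one. By Lemma~\ref{det:rank} the trace term increases by at most one,
and $\Psi(A',J')\le\Psi(A,J)$.

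\emph{Case 2: every $\mu_j<1$.}
The masses lie in $[0,1]$ and have sum at most $k$, so
$\sum_j\mu_j\eta_j\le S$. Let $d_i$ be the number of nonzero entries of
$a_i$, and set
$$
 v_i=MYe_i,\qquad b_i=\sum_j|a_{ji}|\sqrt{\eta_j}.
$$
Then $\sum_i|v_i|^2=\tr(M-M^2)\le k$, while Cauchy-Schwarz gives
$$
 \sum_ib_i^2\le\sum_i\|a_i\|_1\sum_j|a_{ji}|\eta_j
 =\frac1\lambda\sum_j\mu_j\eta_j\le\frac S\lambda.
$$
Hence $\sum_ib_i|v_i|\le\sqrt{kS/\lambda}$. The columns with $d_i\ge4$
contain at least $d-3n\ge d/2$ nonzero entries, so one of them satisfies
\begin{align} \label{det:cheap}
 \frac{b_i|v_i|}{d_i}\le\frac2d\sqrt{\frac{kS}\lambda}.
\end{align}
Fix this $i$. Let $F$ consist of four indices in the support of $a_i$ with
the smallest values of $|a_{ji}|\sqrt{\eta_j}$. For $z\in\R^F$ put
$\zeta=\sum_{j\in F}z_ja_{ji}h_j$. The three homogeneous linear equations
$$
 \sum_{j\in F}z_j|a_{ji}|=0,\qquad \zeta^Tv_i=0,\qquad \zeta^TMv_i=0
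$$
have a nonzero solution $z$. Scale it so that a coordinate of largest
absolute value equals $-1$. Obtain $A'$ by replacing $a_{ji}$ with
$(1+z_j)a_{ji}$ for $j\in F$, and keep $J'=J$.

At least one entry disappears and none is created. All the factors $1+z_j$
are nonnegative, so the first equation shows that $\|a_i\|_1$ is unchanged.
The matrix $Y$ becomes $Y+\zeta e_i^T$. Since $|z_j|\le1$, the choice of
$F$ gives
$$
 |M^{1/2}\zeta|\le\sum_{j\in F}|a_{ji}|\sqrt{\eta_j}\le\frac{4b_i}{d_i}.
$$
By Lemma~\ref{det:nilpotent} and \eqref{det:cheap}, the potential
increases by at most $(4b_i|v_i|/d_i)^2\le64kS/(\lambda d^2)$.
\end{proof}

\subsection{Erasure}

\begin{proof}[Proof of Proposition~\ref{det:columns}]
Put $N=(I+Y^TY)^{-1}$. The $n$ nonnegative numbers
$N_{ii}+\lambda\|a_i\|_1^2$ add up to $\Psi(A,J)\le k$. Let $T$ index the
$2k$ smallest of them, and let $N_T$ be the corresponding principal
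submatrix of $N$. Then
\begin{align} \label{det:block}
 \tr N_T\le\frac{2k^2}n,\qquad
 \sum_{i\in T}\|a_i\|_1^2\le\frac{2k^2}{\lambda n}.
\end{align}
Obtain $A'$ by erasing the columns in $T$. Denote by $M'$ and $\eta_j'$ the
resolvent and energies of $(A',J)$, and put $S'=S_k(A',J)$. The penalty
does not increase, and $\tr M'\le\tr M+2k$ by Lemma~\ref{det:rank}. Hence
$\Psi(A',J)\le3k$.

Split the columns of $Y$ into the block $Y_T$ indexed by $T$ and the
remaining block $Z$. Then
$M'=(I+ZZ^T)^{-1}=I-Z(I+Z^TZ)^{-1}Z^T$, so the Schur complement formula
reads
\begin{align} \label{det:schur}
 N_T^{-1}=I+Y_T^TM'Y_T.
\end{align}
Let $U$ index the $k$ largest energies $\eta_j'$. Thus $\eta_j'\le S'/k$
for $j\notin U$. Since $|T|=2k$, there is an orthogonal projection $\Pi$ of
rank $k$ on $\R^T$ that annihilates the $k$ vectors $(a_{ji})_{i\in T}$,
$j\in U$. Consequently $Y_T\Pi=W\Pi$, where $W$ has columns
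$$
 w_i=\sum_{j\notin U}a_{ji}h_j\quad(i\in T),\qquad
 |M'^{1/2}w_i|\le\|a_i\|_1\sqrt{S'/k}.
$$
By \eqref{det:schur} and \eqref{det:block},
$$
 \tr(\Pi N_T^{-1})=k+\|M'^{1/2}W\Pi\|_\F^2
 \le k+\frac{S'}k\sum_{i\in T}\|a_i\|_1^2\le k+\frac{2kS'}{\lambda n}.
$$
Cauchy-Schwarz for the matrices $N_T^{1/2}$ and $N_T^{-1/2}\Pi$ now gives
$$
 k^2=(\tr\Pi)^2\le\tr N_T\cdot\tr(\Pi N_T^{-1})
 \le\frac{2k^2}n\left(k+\frac{2kS'}{\lambda n}\right).
$$
Therefore $2kS'/(\lambda n)\ge n/2-k\ge n/4$, as required.
\end{proof}

\section{Energies of Gaussian generators} \label{gauss:section}

From now on $g_1,\ldots,g_m$ are independent standard Gaussian vectors
in $\R^n$. The event in the next theorem covers all pairs, including those
that depend on $\Gamma$.

\begin{theorem}[Uniform energy bound] \label{gauss:energy}
Let $n$ exceed a suitable absolute constant, let $\lambda\ge1$, and let $k$
be an integer with $\sqrt{nL}\le k\le n/4$. With probability at least
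$1-2e^{-n}$, every pair with $\Psi(A,J)\le3k$ satisfies
\begin{align} \label{gauss:bound}
 S_k(A,J)\le50\big(k^2+d(A)L\big).
\end{align}
\end{theorem}

We begin with one deterministic pair. If $g$ is a standard Gaussian vector
and $0\preceq B\preceq I$ is fixed, then
\begin{align} \label{gauss:mgf}
 \mathbb E\exp(g^TBg/4)=\det(I-B/2)^{-1/2}\le\exp\big(\tfrac12\tr B\big),
\end{align}
because $1-x\ge e^{-2x}$ on $[0,1/2]$.

\begin{lemma}[A fixed pair] \label{gauss:fixed}
Fix a pair $(A,J)$, a set $U\subseteq[m]\setminus J$ with $|U|\le k$, and
$u>0$. With probability at least $1-e^{-u}$,
$$
 \sum_{j\in U}\eta_j\le2k(\tr M+k)+4u.
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto the common kernel of
the rows of $A$ indexed by $U$, and put $M_0=(I+Y\Pi Y^T)^{-1}$. Since
$\rank(I-\Pi)\le k$, Lemma~\ref{det:rank} gives $M\preceq M_0$ and
$\tr M_0\le\tr M+k$. Hence $B=P_JM_0P_J$ satisfies
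$$
 0\preceq B\preceq I,\qquad \tr B\le\tr M+k,\qquad \eta_j\le g_j^TBg_j.
$$
The rows of $A\Pi$ indexed by $U$ vanish, and $J$ is disjoint from $U$.
Thus $P_J$, $Y\Pi=P_J\Gamma A\Pi$ and $B$ are functions of
$(g_j)_{j\notin U}$ alone. Condition on these vectors. By
\eqref{gauss:mgf}, independence and Markov's inequality, the event
$\sum_{j\in U}g_j^TBg_j>2k\tr B+4u$ has probability at most $e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss:energy}]
Let $\mathcal A$ be the set of $m\times n$ matrices with entries in
$n^{-5}\mathbb Z$ and Frobenius norm at most $\sqrt n$. A nonzero entry has
$2n^2$ possible positions and at most $2n^{11/2}$ possible values. For
$n\ge16$, at most $n^{8d}$ members of $\mathcal A$ therefore have exactly
$d$ nonzero entries. There are at most $3^m=9^n$ choices of disjoint sets
$J,U$. Apply Lemma~\ref{gauss:fixed} to each $\widetilde A\in\mathcal A$
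and each such choice with $|U|\le k$, taking $u=9(d(\widetilde A)+n)L$.
The failure probabilities add up to at most
$$
 \sum_{d\ge0}n^{8d}\,9^n\,n^{-9(d+n)}\le e^{-n}.
$$
Together with Lemma~\ref{app:nets}(a), this gives an event of probability
at least $1-2e^{-n}$ on which $\|\Gamma\|_\op\le10\sqrt n$ and
\begin{align} \label{gauss:grid}
 S_k(\widetilde A,J)\le2k(\tr\widetilde M+k)+36\big(d(\widetilde A)+n\big)L
 \qquad(\widetilde A\in\mathcal A,\ J\subseteq[m]).
\end{align}
Here a tilde marks the objects \eqref{det:notation} of the pair
$(\widetilde A,J)$.

On this event let $\Psi(A,J)\le3k$. Then $\|A\|_\F^2\le3k\le n$. Rounding
the entries toward zero gives $\widetilde A\in\mathcal A$ with
$d(\widetilde A)\le d(A)$ and $\|A-\widetilde A\|_\F\le\sqrt2n^{-4}$. From
$M-\widetilde M=M(\widetilde Y\widetilde Y^T-YY^T)\widetilde M$ we get
$$
 \varepsilon:=\|M-\widetilde M\|_\op
 \le\|\Gamma\|_\op^2\big(\|A\|_\F+\|\widetilde A\|_\F\big)
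 \|A-\widetilde A\|_\F\le300n^{-5/2}.
$$
Rounding changes each energy by at most $100n\varepsilon$, and the trace by
at most $n\varepsilon$. So \eqref{gauss:grid} yields
$$
 S_k(A,J)\le2k(\tr M+k)+36\big(d(A)+n\big)L+102kn\varepsilon.
$$
Finally, $\tr M\le3k$, $nL\le k^2$, and $102n\varepsilon\le k$ for large
$n$. The right side is thus at most $45k^2+36d(A)L$.
\end{proof}

\section{The distance to the cube} \label{cube:section}

\subsection{Statement and background}

The Banach-Mazur distance $d_\BM(K,K')$ between origin-symmetric convex
bodies in $\R^n$ is the infimum of the numbers $\rho$ for which
$XK'\subseteq K\subseteq\rho XK'$ with some $X\in\mathrm{GL}(n)$. It does
not change when both bodies are replaced by their polars. In particular,
$d_\BM(K^\circ,B_\infty^n)=d_\BM(K,B_1^n)$.

\begin{theorem}[Distance from the cube] \label{cube:main}
There is an absolute constant $c>0$ with the following property. For
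$n\ge2$, let $K=\conv\{\pm g_1,\ldots,\pm g_{2n}\}$, where the $g_j$ are
independent standard Gaussian vectors in $\R^n$. Almost surely $K$ and
$K^\circ$ are convex bodies, and
$$
 \mathbb P\left\{d_\BM(K^\circ,B_\infty^n)\ge
 \frac{cn^{2/3}}{(\log n)^{1/3}}\right\}\ge1-4e^{-n}.
$$
In particular, $R_\infty(n)\ge cn^{2/3}/(\log n)^{1/3}$ for all $n\ge2$.
\end{theorem}

\paragraph{Earlier bounds.}
The problem of estimating $R_\infty(n)$ goes back to Gr\"unbaum
\cite{Gru}. Using random polytopes of the kind introduced by Gluskin
\cite{Glu}, Szarek \cite{Sza} showed that $R_\infty(n)\ge c\sqrt n\log n$.
Up to logarithms, the exponent was then raised to $5/9$ by Tikhomirov
\cite{Tik}, to $4/7$ by Friedland \cite{Fri47}, to $5/8$ by Friedland
\cite{Fri58} and independently Hmadi \cite{Hma}, and to $2/3$ by Friedland
\cite{Fri}. In the other direction, Bourgain-Szarek \cite{BS} proved
$R_\infty(n)=o(n)$. The upper exponents $7/8$, $5/6$ and $2/3$ are due to
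Szarek-Talagrand \cite{ST}, Giannopoulos \cite{Gia} and
Friedland-Naor-Youssef \cite{FNY}, respectively.

\subsection{From an inscribed basis to a pair}

By Lemma~\ref{app:nets}(b), with $c_0=10^{-4}$ and with probability at
least $1-2e^{-n}$,
\begin{align} \label{cube:mean}
 \frac1m\sum_{j=1}^m|\langle g_j,x\rangle|\ge c_0|x|\qquad(x\in\R^n).
\end{align}
The averaging in the next proof is that of \cite[Lemma~2.1]{Fri58}, and
the column weights follow \cite[Section~5]{Fri}.

\begin{lemma}[The initial pair] \label{cube:initial}
Assume \eqref{cube:mean}. If $XB_1^n\subseteq K\subseteq\rho XB_1^n$ with
$X\in\mathrm{GL}(n)$, then some matrix $A$ satisfies
$\Psi(A,\varnothing)\le2\sqrt\lambda\,\rho/c_0$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n$ be the rows of $X^{-1}$. The second inclusion gives
$\|X^{-1}g_j\|_1\le\rho$ for each $j$, and so
$$
 \rho\ge\frac1m\sum_j\sum_i|\langle g_j,u_i\rangle|\ge c_0\sum_i|u_i|.
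$$
The first inclusion gives $Xe_i=\Gamma p_i$ with $\|p_i\|_1\le1$. Take
$a_i=s_ip_i$, where $s_i=(|u_i|/\sqrt\lambda)^{1/2}$. Then
$Y=X\diag(s_i)$, and $Y^{-1}$ has rows $u_i/s_i$. Since
$\tr M\le\|Y^{-1}\|_\F^2$,
\[
 \Psi(A,\varnothing)\le\sum_i\left(\frac{|u_i|^2}{s_i^2}+\lambda s_i^2\right)
 =2\sqrt\lambda\sum_i|u_i|\le\frac{2\sqrt\lambda\,\rho}{c_0}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{cube:main}]
Almost surely $\Gamma$ has rank $n$, and then $K$ and $K^\circ$ are convex
bodies. As distances are at least one, a small enough $c$ takes care of
any bounded range of $n$. We may therefore assume that $n$ is large. Set
$$
 k=\lfloor(nL)^{2/3}\rfloor,\qquad\lambda=(120L)^2,
$$
so that $6nL\le k^2$ and $k\le n/4$. With probability at least
$1-4e^{-n}$, both \eqref{cube:mean} and the conclusion of
Theorem~\ref{gauss:energy} hold. Fix such a sample. We claim that
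\begin{align} \label{cube:claim}
 \Psi(A,J)>k/2\quad\text{for every pair }(A,J).
\end{align}

Suppose instead that some pair has potential at most $k/2$. Starting from
it, apply Proposition~\ref{det:elimination} repeatedly, as long as the
current pair has $\Psi(A,J)\le k$ and $d=d(A)>k^2/L$. For such a pair
$d>6n$, and \eqref{gauss:bound} gives $S_k(A,J)\le100dL$. The step
therefore increases the potential by at most
$$
 \frac{64k\cdot100dL}{(120L)^2d^2}\le\frac k{2L}\cdot\frac1d.
$$
The values of $d$ at which steps are taken are distinct integers in
$(6n,2n^2]$, so their reciprocals add up to at most $\log(n/3)\le L$.
Hence the potential never exceeds $k$, and the process ends at a pair with
$$
 \Psi(A,J)\le k,\qquad d(A)\le k^2/L.
$$
Apply Proposition~\ref{det:columns} to this pair. The resulting matrix has
$\Psi(A',J)\le3k$ and $d(A')\le k^2/L$, so \eqref{gauss:bound} applies to it
as well. Using $k^3\le n^2L^2$, we reach the contradiction
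$$
 1800k^2\le\frac{\lambda n^2}{8k}\le S_k(A',J)\le100k^2.
$$
This proves \eqref{cube:claim}. By Lemma~\ref{cube:initial} and polarity,
\[
 d_\BM(K^\circ,B_\infty^n)=d_\BM(K,B_1^n)
 \ge\frac{c_0k}{4\sqrt\lambda}=\frac{c_0k}{480L}
 \ge\frac{cn^{2/3}}{L^{1/3}}.\qedhere
\]
\end{proof}

\appendix

\section{Two standard Gaussian events}

Both estimates below are well known; compare \cite[Lemma~2.2]{Fri58} and
\cite[Appendix~A]{Fri}. We use the volumetric fact that, for
$0<\delta\le1$, the unit sphere of $\R^p$ has a $\delta$-net with at most
$(1+2/\delta)^p\le(3/\delta)^p$ points.

\begin{lemma} \label{app:nets}
Let $\Gamma$ be a standard Gaussian $n\times m$ matrix, with $m=2n$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-n}$, one has
$\|\Gamma\|_\op\le10\sqrt n$.
\item[(b)] With probability at least $1-2e^{-n}$, inequality
\eqref{cube:mean} holds with $c_0=10^{-4}$.
\end{enumerate}
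\end{lemma}

\begin{proof}
(a) For a fixed unit vector $z\in\R^m$, \eqref{gauss:mgf} with $B=I$ gives
$\mathbb P\{|\Gamma z|^2>22n\}\le e^{-5n}$. A $1/2$-net of the sphere has at
most $25^n\le e^{4n}$ points, and $\|\Gamma\|_\op$ is at most twice the
largest value of $|\Gamma z|$ on it.

(b) Put $f(x)=\|\Gamma^Tx\|_1/m$. For a fixed unit vector $x$, bounding the
Gaussian density by its maximum gives
$$
 \mathbb P\{f(x)\le t\}\le(2\pi)^{-m/2}\frac{(2tm)^m}{m!}\le(3t)^m
 \qquad(t>0).
$$
Hence $f>9c_0$ on a fixed $c_0$-net of the unit sphere of $\R^n$, except
with probability
$$
 (3/c_0)^n(27c_0)^{2n}=(2187c_0)^n\le e^{-n}.
$$
On the event in (a), the function $f$ is Lipschitz with constant
$\|\Gamma\|_\op/\sqrt m\le8$. When both events occur, $f\ge c_0$ on the
whole sphere.
\end{proof}

\end{document}
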